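\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, bm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}
\newcommand{\cO}{\mathcal{O}}

\title[Zhu's algebra and classical freeness]{Zhu's algebra of a classically free vertex algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song and Zeng showed that the $C_2$-algebra of a classically free $\mathbb{N}$-graded vertex algebra is isomorphic to the associated graded algebra of its Zhu algebra. We give a short proof in the same generality. It uses two instances of the Borcherds identity and the universal property of the jet algebra.
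\end{abstract}

\maketitle

\section{Introduction}

Zhu \cite{Z} attached two algebras to a vertex operator algebra (VOA) $V$. The associative algebra $A(V)=V/O(V)$ classifies the irreducible admissible $V$-modules. The commutative algebra $R_V$, called the $C_2$-algebra, carries the finiteness condition under which he proved modular invariance.

Conformal weight filters $A(V)$, and there is a surjection $\eta_V:R_V\twoheadrightarrow\gr A(V)$. This map is injective when $V$ has a PBW basis \cite{ALY}, but it has a kernel for the affine VOA $L_1(E_8)$ \cite{GG}.

A much weaker condition than having a PBW basis is classical freeness, which goes back to van Ekeren and Heluani \cite{EH}. It requires the associated graded algebra $\gr V$ of the Li filtration to be the jet algebra of $R_V$. Examples include the Virasoro minimal models of type $(2,2k+1)$ \cite{EH}, the VOAs $L_1(\mathfrak{sl}_n)$ \cite{Ka}, and $L_k(\mathfrak{sl}_2)$ at boundary admissible levels \cite{AD}. The following result is due to Song and Zeng \cite[Theorem 1.2]{SZ}.

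\begin{theorem}\label{thm:main}
Let $V$ be a classically free $\mathbb{N}$-graded vertex algebra. Then $\eta_V:R_V\to\gr A(V)$ is an isomorphism.
\end{theorem}

The proof in \cite{SZ} filters $O(V)$ by conformal weight and presents $\gr V$ by generators and relations. It then compares two actions on $V$ of a free associative algebra of formal expressions. The expressions are rewritten by an induction on their depth in the Li filtration, inside an induction on weight.

Our proof needs no presentation and no rewriting, and it has the same hypotheses. In particular, $V$ need not be conformal or finitely strongly generated, and $V_0$ is arbitrary. The main change is to filter $O(V)$ by Li's increasing \emph{standard} filtration. The symbol of a spanning vector $a\circ b$ of $O(V)$ is then $(Df)g$, where $f,g\in\gr V$ are the symbols of $a,b$ and $D$ is induced by $T+H$. There are three steps.
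\begin{enumerate}
\item The relations $D(fg)h=(Df)gh+(Dg)fh$ and $(Df)(Dg)h=(Dg)(Df)h$ lift to $O(V)$, each by one Borcherds identity (Proposition \ref{prop:lift}).
\item If $V$ is classically free, then $\gr V$ is also a jet algebra for the derivation $D$ (Lemma \ref{lem:twist}).
\item In a jet algebra, these two relations account for all linear relations among the products $(Df)g$ (Lemma \ref{lem:koszul}).
\end{enumerate}

Several ingredients come from earlier work. The idea of filtering $O(V)$ and lifting relations from $\gr V$ is that of \cite{SZ}, and our congruences are counterparts of those in \cite[Proposition 3.6]{SZ}. The standard filtration is from \cite{L1}, and its relation to the Li filtration is from \cite{A1}. Step (3) is a form of the vanishing of the first Koszul homology of a jet algebra. Van Ekeren and Heluani \cite{EH} proved this for jet algebras of finitely generated algebras, and used it in a filtration argument relating chiral homology to the Hochschild homology of $A(V)$. We prove the form we need directly, without finite generation.

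Section \ref{sec2} collects the standard facts we use. Section \ref{sec3} carries out step (1). Section \ref{sec4} carries out steps (2) and (3) and deduces Theorem \ref{thm:main}. Section \ref{sec5} recalls two consequences found in \cite{SZ}.

\section{Preliminaries}\label{sec2}

\subsection{Graded vertex algebras}
Throughout, $V=\bigoplus_{d\in\mathbb{N}}V_d$ is an $\mathbb{N}$-graded vertex algebra over $\mathbb{C}$, with vacuum $\bm1$, fields $Y(a,z)=\sum_na_{(n)}z^{-n-1}$ and translation operator $T$. For $a\in V_d$ we write $\deg a=d$ and $Ha=da$, and we put $V_{\leq d}=\bigoplus_{j\leq d}V_j$. Recall that
$$Y(Ta,z)=\partial_zY(a,z),\qquad TV_d\subseteq V_{d+1},\qquad (V_d)_{(n)}V_e\subseteq V_{d+e-n-1}.$$
The Borcherds identity \cite[Section 4.8]{K} states that for $a,b,c\in V$ and $F\in\mathbb{C}[z^{\pm1},w^{\pm1},(z-w)^{-1}]$,
\begin{equation}\label{eq:borcherds}
\begin{aligned}
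&\Res_z\Res_w\big(Y(a,z)Y(b,w)c\;\iota_{z,w}F-Y(b,w)Y(a,z)c\;\iota_{w,z}F\big)\\
&\qquad=\Res_w\Res_xY(Y(a,x)b,w)c\;\iota_{w,x}F(w+x,w).
\end{aligned}
\end{equation}
Here $\iota_{z,w}$ expands negative powers of $z-w$ in nonnegative powers of $w$, and $\iota_{w,z}$, $\iota_{w,x}$ are defined similarly.

\subsection{The Li filtration and the standard filtration}
For $l\in\mathbb{Z}$, let $F^lV$ be the span of the vectors $a^1_{(-n_1-1)}\cdots a^k_{(-n_k-1)}\bm1$ with $a^i\in V$, $n_i\geq0$ and $\sum n_i\geq l$. This is a graded subspace, and we write $F^lV_d=F^lV\cap V_d$. We have $F^lV=V$ for $l\leq0$ and $F^lV_d=0$ for $l>d$. Set
$$R_V=V/F^1V,\qquad \gr V=\bigoplus_{l\geq0}F^lV/F^{l+1}V.$$
We call $l$ the \emph{Li degree}.

\begin{theorem}[Li \cite{L2}]\label{thm:Li}
The space $(F^lV)_{(n)}F^mV$ lies in $F^{l+m-n-1}V$ for all $n$, and in $F^{l+m-n}V$ for $n\geq0$. The product $a_{(-1)}b$ makes $\gr V$ a commutative associative algebra graded by Li degree, and $T$ induces a derivation $\partial$ of Li degree $1$. As a differential algebra, $\gr V$ is generated by its subalgebra $R_V$.
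\end{theorem}

By \cite[Proposition 2.6.1]{A1}, the standard filtration is a reindexing of the Li filtration. We take this description as the definition:
$$G_p=\bigoplus_{d\geq0}F^{d-p}V_d\qquad(p\in\mathbb{Z}).$$
Thus the $G_p$ are increasing graded subspaces, $G_p=0$ for $p<0$, and
\begin{equation}\label{eq:GF}
V_{\leq p}\subseteq G_p,\qquad G_{p-1}\cap V_p=F^1V_p.
\end{equation}
In the new indexing, the inclusions of Theorem \ref{thm:Li} read
\begin{equation}\label{eq:G}
(G_p)_{(n)}G_q\subseteq G_{p+q}\quad(n\in\mathbb{Z}),\qquad
(G_p)_{(n)}G_q\subseteq G_{p+q-1}\quad(n\geq0).
\end{equation}
Both $T$ and $H$ preserve $G_p$.

Since $G_p/G_{p-1}=\bigoplus_dF^{d-p}V_d/F^{d-p+1}V_d$, we have $\gr V=\bigoplus_pG_p/G_{p-1}$. Let $\sigma_p:G_p\to G_p/G_{p-1}\subseteq\gr V$ be the symbol map. For $a\in G_p$ and $b\in G_q$,
$$\sigma_p(a)\sigma_q(b)=\sigma_{p+q}(a_{(-1)}b),\qquad \partial\sigma_p(a)=\sigma_p(Ta).$$
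If $u\in V_{\leq p}$, then $\sigma_p(u)$ is the class modulo $F^1V$ of the weight $p$ component of $u$. In particular,
\begin{equation}\label{eq:symbolR}
\sigma_p(V_{\leq p})\subseteq R_V.
\end{equation}

\subsection{Zhu's algebra}
For homogeneous $a$ and $n\in\mathbb{Z}$, put
\begin{equation}\label{eq:bullet}
a\bullet_nb=\Res_zz^n(1+z)^{\deg a}Y(a,z)b=\sum_{i\geq0}\binom{\deg a}{i}a_{(n+i)}b,
\end{equation}
and extend linearly in $a$ (see \cite{DK,SZ}). Zhu's products are $a*b=a\bullet_{-1}b$ and $a\circ b=a\bullet_{-2}b$. Let $O(V)$ be the span of all $a\circ b$. Then $A(V)=V/O(V)$ is an associative algebra under $*$, filtered by the images of the spaces $V_{\leq d}$. The maps
$$V_d/F^1V_d\to\frac{V_{\leq d}+O(V)}{V_{\leq d-1}+O(V)}$$
induced by inclusion form a surjective homomorphism of graded algebras $\eta_V:R_V\to\gr A(V)$ \cite{ALY,A2}.

\subsection{Classical freeness}
A \emph{differential algebra} is a commutative unital $\mathbb{C}$-algebra equipped with a derivation.

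\begin{definition}
A differential algebra $\mathcal{A}$ is \emph{free over} a subalgebra $R$ if every algebra homomorphism from $R$ to a differential algebra $B$ extends uniquely to a homomorphism of differential algebras $\mathcal{A}\to B$. The vertex algebra $V$ is \emph{classically free} if $(\gr V,\partial)$ is free over $R_V$.
\end{definition}

This universal property is the one defining the jet algebra $\mathcal{J}_\infty R$. So classical freeness says precisely that the canonical map $\mathcal{J}_\infty R_V\to\gr V$ is an isomorphism.

\section{A filtration of \texorpdfstring{$O(V)$}{O(V)} and its properties}\label{sec3}

Classical freeness is not assumed in this section.

\subsection{Definitions}
Let $D=T+H$. This operator preserves each $G_p$ and induces the derivation $\partial+H$ of $\gr V$, which we also denote by $D$. Define
$$\cO_n=\operatorname{span}\{a\circ b\mid a\in G_p,\ b\in G_q,\ p+q=n\}.$$
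These subspaces increase with $n$, and their union is $O(V)$.

Let $a\in G_p$ and $b\in G_q$. By \eqref{eq:G} and \eqref{eq:bullet}, the vector $a\bullet_nb$ lies in $G_{p+q}$ for every $n$, and in $G_{p+q-1}$ for $n\geq0$. In particular, $\cO_n\subseteq G_n$. Modulo $G_{p+q-1}$ we may drop the nonnegative modes in \eqref{eq:bullet}, which leaves
$$a*b\equiv a_{(-1)}b,\qquad a\circ b\equiv a_{(-2)}b+(Ha)_{(-1)}b=(Da)_{(-1)}b.$$
Hence, with $f=\sigma_p(a)$ and $g=\sigma_q(b)$,
\begin{equation}\label{eq:symbols}
\sigma_{p+q}(a*b)=fg,\qquad \sigma_{p+q}(a\circ b)=(Df)g.
\end{equation}

\subsection{Two congruences}
We begin with a filtered form of a lemma of Zhu \cite[Lemma 2.1.2]{Z}.

\begin{lemma}\label{lem:zhu}
If $a\in G_p$, $b\in G_q$ and $n\leq-2$, then $a\bullet_nb\in\cO_{p+q}$.
\end{lemma}

\begin{proof}
The series $\mathcal{Y}(a,z)=Y((1+z)^Ha,z)$ satisfies $\mathcal{Y}(Da,z)=(1+z)\partial_z\mathcal{Y}(a,z)$. Comparing coefficients gives
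$$n\,a\bullet_{n-1}b=-(Da)\bullet_nb-(n+1)\,a\bullet_nb.$$
Since $Da\in G_p$, the claim for $n$ implies the claim for $n-1$. For $n=-2$ it holds by definition.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $a\in G_p$, $b\in G_q$ and $c\in G_r$. Modulo $\cO_{p+q+r-1}$,
\begin{align}
(a_{(-1)}b)\circ c&\equiv a\circ(b*c)+b\circ(a*c),\label{eq:lift1}\\
a\circ(b\circ c)&\equiv b\circ(a\circ c).\label{eq:lift2}
\end{align}
\end{proposition}

\begin{proof}
We may assume $a\in V_\alpha$ and $b\in V_\beta$. Apply \eqref{eq:borcherds} to
$$F=(1+z)^\alpha(1+w)^\beta(zw)^m(z-w)^l,\qquad (m,l)=(-1,-1)\ \text{ or }\ (-2,0).$$

For $(m,l)=(-2,0)$, the left side of \eqref{eq:borcherds} is $a\circ(b\circ c)-b\circ(a\circ c)$. For $(m,l)=(-1,-1)$, it is
$$\sum_{j\geq0}\big(a\bullet_{-2-j}(b\bullet_{j-1}c)+b\bullet_{-2-j}(a\bullet_{j-1}c)\big).$$
When $j\geq1$, the inner products lie in $G_{q+r-1}$ and $G_{p+r-1}$ respectively. By Lemma \ref{lem:zhu}, this sum is therefore congruent to $a\circ(b*c)+b\circ(a*c)$.

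For the right side, expand
$$\iota_{w,x}F(w+x,w)=\sum_{i,j\geq0}\binom{\alpha}{i}\binom{m}{j}x^{l+i+j}w^{2m-j}(1+w)^{\alpha+\beta-i}.$$
The vector $a_{(l+i+j)}b$ has weight $(\alpha+\beta-i)-(l+j+1)$, and $l+j+1\geq0$. So the right side of \eqref{eq:borcherds} is the finite sum
$$\sum_{i,j\geq0}\ \sum_{k=0}^{l+j+1}\binom{\alpha}{i}\binom{m}{j}\binom{l+j+1}{k}\,(a_{(l+i+j)}b)\bullet_{2m-j+k}c.$$
In both cases $2m-j+k\leq2m+l+1\leq-2$. By \eqref{eq:G} and Lemma \ref{lem:zhu}, every term with $l+i+j\geq0$ lies in $\cO_{p+q+r-1}$. If $l=0$, no term remains, which gives \eqref{eq:lift2}. If $l=-1$, only the term with $i=j=k=0$ remains. It equals $(a_{(-1)}b)\circ c$, which gives \eqref{eq:lift1}.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

\subsection{Two lemmas on differential algebras}

\begin{lemma}\label{lem:twist}
If $V$ is classically free, then $(\gr V,D)$ is free over $R_V$.
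\end{lemma}

\begin{proof}
By classical freeness, the identity of $R_V$ extends to a homomorphism of differential algebras $\varphi:(\gr V,\partial)\to(\gr V,D)$. It suffices to show that $\varphi$ is bijective. For $f\in R_V$,
$$\varphi(\partial^nf)=(\partial+H)^nf=\partial^nf+(\text{terms of Li degree less than }n).$$
The elements $\partial^nf$ generate the algebra $\gr V$, so $\varphi-\id$ strictly lowers Li degree. Thus $\varphi-\id$ is locally nilpotent, and $\varphi$ is invertible.
\end{proof}

\begin{lemma}\label{lem:koszul}
Let $(\mathcal{A},D)$ be a differential algebra that is free over a subalgebra $R$. Let $\langle\,,\rangle$ be a bilinear map from $\mathcal{A}\times\mathcal{A}$ to a vector space $M$ such that, for all $f,g,h\in\mathcal{A}$,
\begin{equation}\label{eq:relations}
\langle fg,h\rangle=\langle f,gh\rangle+\langle g,fh\rangle,\qquad
\langle f,(Dg)h\rangle=\langle g,(Df)h\rangle.
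\end{equation}
If a finite sum $\sum_i(Df_i)g_i$ lies in $R$, then $\sum_i\langle f_i,g_i\rangle=0$.
\end{lemma}

\begin{proof}
Let $E$ be the $\mathcal{A}$-module generated by symbols $df$, depending linearly on $f\in\mathcal{A}$, subject to
$$d(fg)=g\,df+f\,dg,\qquad (Dg)\,df=(Df)\,dg.$$
By \eqref{eq:relations}, the rule $h\,df\mapsto\langle f,h\rangle$ defines a linear map $E\to M$. So it is enough to prove that $\sum_ig_i\,df_i=0$ in $E$.

The rule $\tau(h\,df)=h\,Df$ defines an $\mathcal{A}$-linear map $\tau:E\to\mathcal{A}$. The second relation in $E$ gives $\tau(e)e'=\tau(e')e$ for all $e,e'\in E$. Hence $e\cdot e'=\tau(e)e'$ is a commutative, associative, $R$-bilinear product on $E$. As usual for a crossed module, $B=R\oplus E$ is then a commutative unital algebra, with
$$(\rho,e)\cdot(\rho',e')=(\rho\rho',\ \rho e'+\rho'e+\tau(e)e').$$
The map $\pi:B\to\mathcal{A}$, $\pi(\rho,e)=\rho+\tau(e)$, is an algebra homomorphism, and $y\cdot e=\pi(y)e$ for $y\in B$ and $e\in E$. It follows that $\delta=d\pi:B\to E\subseteq B$ is a derivation of $B$, and that $\pi\delta=D\pi$.

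By freeness, the inclusion $R\subseteq B$ extends to a homomorphism of differential algebras $s:(\mathcal{A},D)\to(B,\delta)$. By uniqueness of extensions, $\pi s=\id$. Therefore
$$s(g\,Df)=s(g)\cdot\delta s(f)=\pi s(g)\;d(\pi s(f))=g\,df.$$
So $s$ sends $\sum_i(Df_i)g_i$ to $\sum_ig_i\,df_i\in E$. But $s$ maps $R$ into the summand $R$ of $B=R\oplus E$, so this element is zero.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proposition}\label{prop:descent}
If $V$ is classically free, then $\cO_n\cap V_{\leq n}\subseteq\cO_{n-1}$ for all $n\geq0$.
\end{proposition}

\begin{proof}
Let $M=\bigoplus_{k\geq0}\cO_k/\cO_{k-1}$. Define a bilinear map $\gr V\times\gr V\to M$ by
$$\langle\sigma_p(a),\sigma_q(b)\rangle=a\circ b+\cO_{p+q-1}\in\cO_{p+q}/\cO_{p+q-1}\qquad(a\in G_p,\ b\in G_q).$$
It is well defined, since $G_{p-1}\circ G_q$ and $G_p\circ G_{q-1}$ lie in $\cO_{p+q-1}$. By \eqref{eq:symbols}, the congruences \eqref{eq:lift1} and \eqref{eq:lift2} are exactly the identities \eqref{eq:relations} for this map. In view of Lemma \ref{lem:twist}, we can therefore apply Lemma \ref{lem:koszul} with $\mathcal{A}=\gr V$ and $R=R_V$.

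Let $u\in\cO_n\cap V_{\leq n}$. Write $u=\sum_ia_i\circ b_i$ with $a_i\in G_{p_i}$ and $b_i\in G_{n-p_i}$, and put $f_i=\sigma_{p_i}(a_i)$ and $g_i=\sigma_{n-p_i}(b_i)$. By \eqref{eq:symbols} and \eqref{eq:symbolR},
$$\sum_i(Df_i)g_i=\sigma_n(u)\in R_V.$$
Lemma \ref{lem:koszul} gives $\sum_i\langle f_i,g_i\rangle=0$. This sum is the class of $u$ in $\cO_n/\cO_{n-1}$, so $u\in\cO_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\eta_V$ is graded and surjective, so we only need injectivity in each weight. Suppose that $v\in V_d$ and $\eta_V(v+F^1V)=0$. Then $v$ is the weight $d$ component of some $u\in O(V)\cap V_{\leq d}$. Choose $n\geq d$ with $u\in\cO_n$. Applying Proposition \ref{prop:descent} for $n,n-1,\dots,d$ in turn, we find $u\in\cO_{d-1}\subseteq G_{d-1}$. As $G_{d-1}$ is graded, \eqref{eq:GF} yields $v\in G_{d-1}\cap V_d=F^1V_d$.
\end{proof}

\section{Applications of the main theorem}\label{sec5}

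We recall how the two general consequences stated in \cite[Theorems 1.3 and 1.4]{SZ} follow. For a rational VOA, $A(V)$ is finite-dimensional and semisimple, and its simple modules are the top levels of the irreducible admissible $V$-modules \cite{Z,DLM}. A rational VOA is \emph{holomorphic} if $V$ is its only irreducible admissible module.

\begin{corollary}[\cite{SZ}]
Let $V$ be a classically free $\mathbb{N}$-graded VOA.
\begin{enumerate}
\item If $V$ is rational, then $\dim R_V<\infty$.
\item If $V$ is holomorphic and $V_0=\mathbb{C}\bm1$, then $V=\mathbb{C}\bm1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), Theorem \ref{thm:main} gives $\dim R_V=\dim A(V)<\infty$. In (2), the semisimple algebra $A(V)$ has a single simple module, of dimension one, so $A(V)=\mathbb{C}$. Then $R_V=\mathbb{C}$, and $\gr V=\mathbb{C}$ by Theorem \ref{thm:Li}. The Li filtration is finite on each $V_d$, so $\dim V=1$.
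\end{proof}

In particular, as Song and Zeng observed, neither $L_1(E_8)$ nor the Moonshine VOA is classically free.

\end{document}
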